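\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\LieG}{\mathfrak{g}}
\newcommand{\LieL}{\mathfrak{l}}
\newcommand{\LieN}{\mathfrak{n}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential mixing by averaging along horospheres]{Exponential mixing of convex cocompact frame flows by averaging along horospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

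\begin{abstract}
Consider a Zariski dense, torsion-free, convex cocompact group of isometries of a rank one symmetric space. Chow and Sarkar showed that its frame flow mixes exponentially fast for the Bowen--Margulis--Sullivan measure. We give a short self-contained proof. Its main step is an inequality between $L^2$ moduli of continuity in the stable, unstable and neutral directions. It needs no Markov section, no Dolgopyat operators, no representation theory, and no Fourier or Laplace transform.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\X$ be a rank one symmetric space of noncompact type, that is, a hyperbolic space over $\R$, $\mathbb{C}$, $\mathbb{H}$ or $\mathbb{O}$. The identity component $G$ of its isometry group is simple and has trivial center. Write $K$ for the stabilizer of a point $o \in \X$ and $M < K$ for the stabilizer of a unit vector at $o$. Let $A = \{a_t\}_{t \in \R}$ be the group of transvections along the geodesic tangent to this vector. For a torsion-free discrete subgroup $\Gamma < G$, right multiplication by $a_t$ is the geodesic flow on $\Gamma \backslash G/M$, and on $\Gamma \backslash G$ it is called the \emph{frame flow}.

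We assume throughout that $\Gamma$ is \emph{Zariski dense and convex cocompact}. The frame flow then preserves a natural probability measure with compact support, the Bowen--Margulis--Sullivan measure $\m$. Unless $\Gamma$ is a lattice, $\m$ is singular with respect to Haar measure.

Mixing of $\m$ is due to Babillot \cite{Bab02} for the geodesic flow and to Winter \cite{Win15} for the frame flow. Stoyanov \cite{Sto11} obtained an exponential rate for the geodesic flow by the method of Dolgopyat \cite{Dol98}. For frame flows of real hyperbolic manifolds, such a rate was found by Mohammadi--Oh \cite{MO15} when the critical exponent is large and by Sarkar--Winter \cite{SW21} in general; Li--Pan--Sarkar \cite{LPS23} later allowed cusps. Chow--Sarkar \cite{CS22} extended \cite{SW21} to every $\X$. In related directions, Khalil \cite{Kha23} treated geometrically finite geodesic flows without a coding, using anisotropic Banach spaces and additive combinatorics, and Wu \cite{Wu26} recently treated ergodic frame flows of closed manifolds of variable negative curvature, using twisted transfer operators.

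The purpose of this paper is to give a simpler proof of the theorem of Chow--Sarkar. In its statement, $\|\cdot\|_{C^{0,\alpha}}$ is the sum of the supremum norm and the $\alpha$-H\"older seminorm for the distance $d$ induced by a left invariant Riemannian metric on $G$.

\begin{theorem}[{\cite[Theorem 1.1]{CS22}}]
\label{thm:main}
There are constants $C, \eta > 0$ such that
\begin{align*}
\left|\int_{\Gamma \backslash G} \phi(xa_t)\psi(x) \, d\m(x) - \m(\phi)\m(\psi)\right| \leq Ce^{-\alpha\eta t}\|\phi\|_{C^{0,\alpha}}\|\psi\|_{C^{0,\alpha}}
\end{align*}
whenever $\alpha \in (0, 1]$, $t > 0$, and $\phi, \psi \in C_{\mathrm{c}}^{0,\alpha}(\Gamma \backslash G)$.
\end{theorem}

The only earlier proof in this generality that we know of is that of \cite{CS22}, many steps of which are carried out in \cite{SW21}. It codes the flow by a Markov section, decomposes under the representations of $AM$, bounds the resulting transfer operators by Dolgopyat operators, and returns to correlations by Paley--Wiener theory. None of these steps occurs below. We take from the literature only the structure theory of $G$ and the basic properties of the limit set and the Patterson--Sullivan measure, as stated in \S\ref{sec:prelim}. In particular, we do not assume that $\m$ is mixing or even ergodic.

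\subsection{Outline of the proof of Theorem \ref{thm:main}}
We follow three quantities attached to a function $f$ of mean zero: its norm $\|f\|_2$ in $L^2(\m)$, and its $\frac12$-H\"older seminorms $[f]_0$ along $AM$ and $[f]_-$ along stable horospheres, both measured in $L^2(\m)$. Flowing for time $T$ preserves the first two and multiplies the third by $e^{-T/2}$. Let $\cP$ be an average over bounded pieces of unstable horospheres. We show that $\cP$ contracts the first two quantities when the third is small, and keeps the third bounded. Hence $\cP$ followed by the flow for a long time is a strict contraction. Inserting $\cP$ barely changes a correlation, because a test function transported backwards is almost constant on unstable horospheres. This gives the theorem.

Here is why $\cP$ contracts $[f]_0$. Take $\ell \in AM$ for which the increment $F = f(\cdot\,\ell) - f$ is nearly as large as $[f]_0$ permits. If $\cP$ does not decrease $\|F\|_2$, then $F$ is almost constant in the unstable direction. As $[f]_-$ is small, it is also almost constant over short stable distances. It is therefore almost invariant under the holonomies of thin stable--unstable rectangles. By Zariski density these point in all directions of $AM$, so $F$ is almost invariant under $\ell$ itself. But then the increment of $f$ over $\ell^2$ is close to $2F$, whereas the exponent $\frac12$ allows only a factor $\sqrt2$.

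Several ingredients are borrowed. Lemma \ref{lem:span} is a refinement of an identity of Helgason \cite{Hel70} which is due to \cite[\S 4]{CS22}. Lemma \ref{lem:ncp} and Proposition \ref{pro:lnic} are averaged forms of the non-concentration property and the local non-integrability condition of \cite{SW21,CS22}, and the restriction to the simple root spaces is also taken from \cite{CS22}; compare \cite{Kha23}. We reprove all three. Gaining a fixed factor in $L^2$ at each step from non-integrability is Dolgopyat's idea \cite{Dol98}; see also Dyatlov--Jin \cite{DJ18}. Norms adapted to the invariant foliations and averages along leaves come from the work of Liverani and his coauthors \cite{BKL02,Liv04,BL12}, and Tsujii \cite{Tsu10} obtained spectral bounds at a fixed time for contact Anosov flows with their smooth measure. Controlling an $L^2$ H\"older seminorm along a commutator goes back to H\"ormander \cite{Hor67}, and comparing first and second differences to Marchaud \cite{Mar27}. What is new here, as far as we know, is the combination of these ideas in Proposition \ref{pro:sub} and Theorem \ref{thm:gap}.

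\subsection{Organization of the paper}
Section \ref{sec:prelim} sets up the measures and the seminorms. In \S\ref{sec:operator} we define $\cP$, state the contraction estimate, and deduce Theorem \ref{thm:main} from it. Zariski density is exploited in \S\ref{sec:lnic}, and the contraction estimate is proved in \S\ref{sec:proof}.

\section{Preliminaries}
\label{sec:prelim}
The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide positive constants which depend only on $G$, $\Gamma$, and choices made once and for all.

\subsection{Lie theory}
We recall some classical facts; see \cite{Hel01}, \cite[\S 19]{Mos73} and \cite{Bor91}. The centralizer of $A$ is the connected group $L = AM \cong A \times M$. Put $\tau(a_tm) = t$. With the metric of $\X$ suitably scaled, the Lie algebra of $G$ splits as
\begin{align*}
\LieG = \LieL \oplus \LieN^+ \oplus \LieN^-, \qquad \LieN^\pm = \LieN_1^\pm \oplus \LieN_2^\pm, \qquad \LieN_2^\pm = [\LieN_1^\pm, \LieN_1^\pm],
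\end{align*}
where $\LieL$ is the Lie algebra of $L$ and $\Ad_{a_{-t}}$ acts on $\LieN_j^\pm$ by $e^{\pm jt}$. The Killing form $B$ is nondegenerate on $\LieL$ and puts $\LieN_1^+$ in duality with $\LieN_1^-$. The groups $N^\pm = \exp(\LieN^\pm)$ are normalized by $L$. Multiplication maps $N^\pm \times L \times N^\mp$ diffeomorphically onto a Zariski open subset of $G$, the \emph{big cell}, on which the three components are regular maps. We always write
\begin{align*}
u = \exp(U_1 + U_2) \in N^+, \qquad v = \exp(V_1 + V_2) \in N^-, \qquad U_j \in \LieN_j^+,\ V_j \in \LieN_j^-.
\end{align*}

\begin{lemma}
\label{lem:span}
The brackets $[U, V]$ with $U \in \LieN_1^+$ and $V \in \LieN_1^-$ span $\LieL$.
\end{lemma}

\begin{proof}
They are fixed by $\Ad_A$, so they lie in $\LieL$. Let $Z \in \LieL$ be $B$-orthogonal to all of them. Since $B([Z, U], V) = B(Z, [U, V]) = -B([Z, V], U)$, the element $Z$ commutes with $\LieN_1^+$ and $\LieN_1^-$. The subalgebra generated by these two spaces contains $\LieN^\pm$ and is normalized by $\LieL$. It is thus an ideal, and equals $\LieG$. So $Z$ is central, and $Z = 0$.
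\end{proof}

Changing the left invariant metric on $G$ changes the H\"older norms by a factor bounded independently of $\alpha$. We may therefore use the metric defined by $B$ and the Cartan involution, scaled so that $t \mapsto a_t$ has unit speed. Its restriction to $L$ is bi-invariant. Let $|\ell|$ be the distance in $L$ from $e$ to $\ell$. Then $|\tau(\ell)| \leq |\ell|$, and $\ell = \exp Z$ for some $Z \in \LieL$ with $\|Z\| = |\ell|$. Up to a left translation, the differential of $\exp: \LieL \to L$ at $Z$ is $\int_0^1 \Ad_{\exp(-tZ)} \, dt$, an average of isometries. Hence
\begin{align}
\label{eq:exp}
|\exp(-Y)\exp(Z)| \leq \|Z - Y\| \qquad \text{for all } Y, Z \in \LieL.
\end{align}

For $n \in N^\pm$, let $|n|$ be the Carnot--Carath\'eodory distance from $e$ to $n$ for the left invariant distribution defined by $\LieN_1^\pm$. On each of $N^+$, $N^-$ and $L$ we have $|h^{-1}| = |h|$ and $d(x, xh) \leq |h|$. We denote the sets $\{|h| \leq r\}$ in these groups by $B_r^+$, $B_r^-$ and $B_r^0$; they are compact neighborhoods of $e$. For $\ell \in L$ and $n \in N^\pm$, homogeneity gives
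\begin{align}
\label{eq:scale}
|\ell^{-1}n\ell| = e^{\pm\tau(\ell)}|n|, \qquad \|U_j\| \lesssim |u|^j, \qquad \|V_j\| \lesssim |v|^j.
\end{align}

\subsection{Convex cocompact subgroups}
For $g \in G$ let $g^\pm = \lim_{t \to \pm\infty} ga_to \in \partial\X$. The fibers of $g \mapsto (g^+, g^-)$ are the cosets $gL$. The map $n \mapsto (gn)^\pm$ is a diffeomorphism from $N^\pm$ onto $\partial\X \setminus \{g^\mp\}$, and $(gn)^\mp = g^\mp$. The limit set $\Lambda \subset \partial\X$ of $\Gamma$ is closed, infinite and $\Gamma$-invariant. Convex cocompactness means that the $L$-invariant set
\begin{align*}
\Omega = \{\Gamma g \in \Gamma \backslash G : g^+, g^- \in \Lambda\}
\end{align*}
is compact.

\begin{lemma}
\label{lem:connected}
The set $\Omega$ is connected.
\end{lemma}

\begin{proof}
Let $F: \Omega \to \{0, 1\}$ be continuous. It is $L$-invariant because $L$ is connected. If $x, xn \in \Omega$ with $n \in N^\pm$, then $d(xa_t, xna_t) \to 0$ as $t \to \mp\infty$, so $F(x) = F(xn)$ by uniform continuity. Thus $F(\Gamma g)$ depends only on $(g^+, g^-)$ and does not change when one endpoint is moved within $\Lambda$. Hence $F$ is constant.
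\end{proof}

\subsection{Bowen--Margulis--Sullivan measure}
Let $\beta_\xi(p, p') = \lim_{z \to \xi}(d(p, z) - d(p', z))$ be the Busemann function of $\X$, and put $\beta^\pm(g) = \beta_{g^\pm}(o, go)$. Then
\begin{align}
\label{eq:busemann}
\beta^\pm(gn\ell) = \beta^\pm(g) \pm \tau(\ell) \qquad \text{for all } n \in N^\mp \text{ and } \ell \in L.
\end{align}
Let $\delta$ be the critical exponent of $\Gamma$. The Patterson--Sullivan measure \cite{Pat76,Sul79,Rob03} is a finite measure $\mu$ with support $\Lambda$ such that $d\gamma_*\mu(\xi) = e^{\delta\beta_\xi(o, \gamma o)} \, d\mu(\xi)$ for all $\gamma \in \Gamma$. Define a measure on $G$ and measures on $N^\pm$ by
\begin{align*}
d\tilde\m(g) &= e^{\delta\beta^+(g) + \delta\beta^-(g)} \, d\mu(g^+) \, d\mu(g^-) \, d\ell, &
d\mu_g^\pm(n) &= e^{\delta\beta^\pm(gn)} \, d\mu((gn)^\pm),
\end{align*}
where $d\ell$ is Haar measure on the fiber $gL$. The measure $\tilde\m$ is left $\Gamma$-invariant and right $L$-invariant. For a suitable normalization of $d\ell$ it descends to the probability measure $\m$, whose support is $\Omega$. The measures $\mu_g^\pm$ depend only on $x = \Gamma g$, and we write $\mu_x^\pm$. Their standard properties are the following.

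\begin{lemma}
\label{lem:leaf}
Let $x = \Gamma g \in \Omega$.
\begin{enumerate}
\item The measure $\mu_x^\pm$ has support $\{n : xn \in \Omega\}$ and is weak-$*$ continuous in $x$.
\item For $\ell \in L$, we have $\int \Phi \, d\mu_{x\ell}^\pm = e^{\pm\delta\tau(\ell)} \int \Phi(\ell^{-1}n\ell) \, d\mu_x^\pm(n)$.
\item For $r > 0$, we have $\mu_x^\pm(B_r^\pm) \asymp r^\delta$.
\item The map $(y, n) \mapsto (yn, n^{-1})$ preserves the measure $d\mu_y^\pm(n) \, d\m(y)$.
\item On $gN^+N^-L$, we have $d\tilde\m(guv\ell) = d\ell \, d\mu_{xu}^-(v) \, d\mu_x^+(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1), (2) and (5) are read off from the definitions and \eqref{eq:busemann}. Part (3) holds for $r = 1$ by (1) and the compactness of $\Omega$, and then for all $r$ by (2). For (4), say with the sign $+$, lift to $G$ and describe a pair $g_1$, $g_2 = g_1n$ by the endpoints $g_1^+$, $g_2^+$, $g_1^- = g_2^-$ and the position of $g_1$ in its fiber. The measure becomes
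\begin{align*}
e^{\delta(\beta^+(g_1) + \beta^+(g_2) + \beta^-(g_1))} \, d\mu(g_1^+) \, d\mu(g_2^+) \, d\mu(g_1^-) \, d\ell.
\end{align*}
This is symmetric in $g_1$ and $g_2$. Indeed $\beta^-(g_1) = \beta^-(g_2)$, and for fixed endpoints the map $g_1 \mapsto g_2$ commutes with $L$ and so preserves $d\ell$.
\end{proof}

\subsection{Holonomy}
A rectangle with an unstable side $u$ and a stable side $v$ closes up modulo an element $\Xi$ of $L$, its \emph{holonomy}.

\begin{lemma}
\label{lem:holonomy}
There is $\epsilon_0 \in (0, 1)$ such that, whenever $|u||v| \leq \epsilon_0$, the equation
\begin{align}
\label{eq:rectangle}
uv' = vu'\Xi
\end{align}
has a unique solution $(u', v', \Xi) \in N^+ \times N^- \times L$, and the following hold.
\begin{enumerate}
\item We have $|u'| \leq 2|u|$ and $|v'| \leq 2|v|$.
\item We have $\Xi = \exp Y$, where $Y = [U_1, V_1] + O\bigl((|u||v|)^{3/2}\bigr)$. In particular, $|\Xi| \leq \|Y\| \lesssim |u||v|$.
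\item The maps $u \mapsto u'$ for fixed $v$, and $v \mapsto v'$ for fixed $u$, are injective, and
\begin{align*}
d\mu_{xv}^+(u') = e^{-\delta\tau(\Xi)} \, d\mu_x^+(u), \qquad d\mu_{xu}^-(v') = e^{-\delta\tau(\Xi)} \, d\mu_x^-(v).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
The equation says that $v^{-1}u = u'\Xi v'^{-1}$ in the big cell. Its solution is therefore unique and smooth in $(u, v)$, and it is $(u, v, e)$ if $u = e$ or $v = e$. In the remaining cases we may conjugate by $A$, which preserves $|u||v|$, $|u'|/|u|$, $|v'|/|v|$, $\Xi$ and $[U_1, V_1]$. If we arrange that $|u| = 1$, then $v$ is close to $e$, and compactness gives a solution with $|u'| \leq 2$. Arranging that $|v| = 1$ gives the rest of (1). If we arrange that $|u| = |v| = \epsilon$, then \eqref{eq:scale} and the Baker--Campbell--Hausdorff formula give $u^{-1}v^{-1}uv = \exp([U_1, V_1] + O(\epsilon^3))$. The $L$-component of this element is $\Xi$, and (2) follows.

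Finally, \eqref{eq:rectangle} and \eqref{eq:busemann} give $(gvu')^+ = (gu)^+$ and $\beta^+(gvu') = \beta^+(gu) - \tau(\Xi)$, and likewise $(guv')^- = (gv)^-$ and $\beta^-(guv') = \beta^-(gv) - \tau(\Xi)$. This proves (3).
\end{proof}

\subsection{Moduli of continuity}
Functions on $\Omega$ will be real-valued and continuous. Let $\|\cdot\|_2$ be the norm of $L^2(\m)$, and let $R_\ell f(x) = f(x\ell)$ for $\ell \in L$. Define
\begin{align*}
\omega_r^\pm(f)^2 &= r^{-\delta}\int_\Omega \int_{B_r^\pm} |f(xn) - f(x)|^2 \, d\mu_x^\pm(n) \, d\m(x), \\
D_rf(x)^2 &= \frac{1}{\vol(B_r^0)}\int_{B_r^0} |f(xh) - f(x)|^2 \, dh, \qquad \omega_r^0(f) = \|D_rf\|_2,
\end{align*}
and the seminorms
\begin{align*}
[f]_0 = \sup_{\ell \in L \setminus \{e\}} |\ell|^{-1/2}\|R_\ell f - f\|_2, \qquad [f]_- = \sup_{r > 0} r^{-1/2}\omega_r^-(f).
\end{align*}
Clearly $\omega_r^0(f) \leq r^{1/2}[f]_0$, and Lemma \ref{lem:leaf}(3),(4) give $\omega_r^\pm(f) \lesssim \|f\|_2$. The operator $R_\ell$ preserves $\|\cdot\|_2$. It also preserves $[\,\cdot\,]_0$, since $|\cdot|$ is conjugation invariant on $L$. By Lemma \ref{lem:leaf}(2),
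\begin{align}
\label{eq:flow}
\omega_r^\pm(R_\ell f) = \omega_{e^{\pm\tau(\ell)}r}^\pm(f), \qquad [R_\ell f]_- = e^{-\tau(\ell)/2}[f]_-.
\end{align}
We also have the pointwise bound
\begin{align}
\label{eq:pointwise}
|f(x\ell) - f(x)| \lesssim D_{2r}f(x) + D_{2r}f(x\ell) \qquad \text{for all } x \in \Omega \text{ and } \ell \in B_r^0.
\end{align}
To see it, compare both $f(x)$ and $f(x\ell)$ with $f(xh) = f(x\ell \cdot \ell^{-1}h)$, average over $h \in B_r^0$, and use $\vol(B_{2r}^0) \lesssim \vol(B_r^0)$.

To average over rectangles, we use the measure on triples $(x, u, v)$ given by
\begin{align*}
d\q_{r,s} = (rs)^{-\delta} \, d\mu_x^+(u) \, d\mu_x^-(v) \, d\m(x) \qquad \text{on } \Omega \times B_r^+ \times B_s^-.
\end{align*}
By Lemma \ref{lem:leaf}(3), its $x$-marginal is comparable to $\m$, and the norms of $f(xu) - f(x)$ and $f(xv) - f(x)$ in $L^2(\q_{r,s})$ are comparable to $\omega_r^+(f)$ and $\omega_s^-(f)$.

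\begin{lemma}
\label{lem:rectangle}
If $4rs \leq \epsilon_0$, then
\begin{align}
\label{eq:loop}
\int |f(x\Xi) - f(x)|^2 \, d\q_{r,s} &\lesssim \omega_{2r}^+(f)^2 + s[f]_-^2, \\
\label{eq:opposite}
\int |f(xvu') - f(xu)|^2 \, d\q_{r,s} &\lesssim rs[f]_0^2 + s[f]_-^2.
\end{align}
\end{lemma}

\begin{proof}
The maps $I^+(x, u, v) = (xu, u^{-1}, v')$ and $I^-(x, u, v) = (xv, u', v^{-1})$ move the base point of a rectangle to an adjacent corner. For any $r, s$ with $rs \leq \epsilon_0$ and any Borel function $\Phi \geq 0$, Lemma \ref{lem:holonomy} and then Lemma \ref{lem:leaf}(4) give
\begin{align*}
\int \Phi \circ I^- \, d\q_{r,s} &\lesssim (rs)^{-\delta}\int_\Omega\int_{B_s^-}\int_{B_{2r}^+} \Phi(xv, w, v^{-1}) \, d\mu_{xv}^+(w) \, d\mu_x^-(v) \, d\m(x) \\
&= 2^\delta \int \Phi \, d\q_{2r,s}.
\end{align*}
Thus $I^-_*\q_{r,s} \lesssim \q_{2r,s}$, and in the same way $I^+_*\q_{r,s} \lesssim \q_{r,2s}$.

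Apply $I^+$, $I^-$, $I^+$ in turn to $(x, u, v)$. By \eqref{eq:rectangle} and uniqueness, we obtain
\begin{align*}
(xu, u^{-1}, v'), \qquad (xuv', \Xi^{-1}u'^{-1}\Xi, v'^{-1}), \qquad (xv\Xi, \Xi^{-1}u'\Xi, \Xi^{-1}v^{-1}\Xi).
\end{align*}
Under $\q_{r,s}$, each of the four triples has distribution $\lesssim \q_{2r,4s}$. Each step of the path
\begin{align*}
x \to xu \to xuv' \to xv\Xi \to x\Xi
\end{align*}
goes from the base point of one of these triples along one of its two sides. So the increments of $f$ have norm $\lesssim \omega_{2r}^+(f)$ in $L^2(\q_{r,s})$ for the first and third steps, and $\lesssim \omega_{4s}^-(f)$ for the second and fourth. This proves \eqref{eq:loop}.

For \eqref{eq:opposite}, in view of the second step, it remains to compare $f(xvu')$ with $f(xuv') = f(xvu'\Xi)$. By \eqref{eq:pointwise}, they differ by $\lesssim D_{Crs}f(xvu') + D_{Crs}f(xuv')$ for a constant $C$. The two points are the base points of $I^+I^-(x, u, v)$ and $I^-I^+(x, u, v)$, so their distributions are $\lesssim \m$. The difference thus has norm $\lesssim \omega_{Crs}^0(f) \lesssim (rs)^{1/2}[f]_0$.
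\end{proof}

\section{The averaging operator, its spectral bound, and the proof of Theorem \ref{thm:main}}
\label{sec:operator}

\subsection{The averaging operator}
Fix a smooth function $\kappa \geq 0$ on $N^+$ which is positive on $B_1^+$, is supported in $B_2^+$, and satisfies $\kappa(u^{-1}) = \kappa(u)$. Scale it so that $\int \kappa \, d\mu_x^+ \leq \frac12$ for all $x \in \Omega$.

\begin{definition}[Averaging operator]
For $f \in C(\Omega)$ and $x \in \Omega$, let
\begin{align*}
\cP f(x) = f(x) + \int_{N^+} (f(xu) - f(x))\kappa(u) \, d\mu_x^+(u).
\end{align*}
\end{definition}

By Lemma \ref{lem:leaf}(1), $\cP f$ is continuous. By Lemma \ref{lem:leaf}(4), in $L^2(\m)$ we have
\begin{align*}
\langle f - \cP f, F\rangle = \frac12\iint (f(xu) - f(x))(F(xu) - F(x))\kappa(u) \, d\mu_x^+(u) \, d\m(x),
\end{align*}
and for $F = f$ this lies between $0$ and $\|f\|_2^2$. So $\cP$ preserves means, is self-adjoint, and satisfies $0 \leq \cP \leq 1$. In particular, there is $c_0 \in (0, 1)$ such that
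\begin{align}
\label{eq:energy}
\|\cP f\|_2^2 \leq \langle \cP f, f\rangle \leq \|f\|_2^2 - c_0\,\omega_1^+(f)^2.
\end{align}

\subsection{The spectral bound}
The following estimate is proved in \S\ref{sec:proof}.

\begin{theorem}
\label{thm:gap}
There are $\sigma, \epsilon, \theta \in (0, 1)$ and $T > 0$ such that the norm
\begin{align*}
\|f\|_* = \max\bigl(\sigma^{-1}\|f\|_2, \ [f]_0, \ \epsilon^{-1}[f]_-\bigr)
\end{align*}
satisfies $\|R_{a_T}\cP f\|_* \leq \theta\|f\|_*$ for every $f \in C(\Omega)$ with $\m(f) = 0$ and $\|f\|_* < \infty$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may take $\phi$ and $\psi$ real. Suppose first that both are $1$-Lipschitz and bounded by $1$. Let $k = \lfloor t/T\rfloor$, and for $0 \leq j \leq k$ put
\begin{align*}
f_j = (R_{a_T}\cP)^j(\phi - \m(\phi)), \qquad \psi_j = R_{a_{jT - t}}\psi.
\end{align*}
We have $\|f_0\|_* \lesssim 1$, so $\|f_j\|_2 \lesssim \theta^j$ by Theorem \ref{thm:gap}. By \eqref{eq:scale} we have $|\psi_j(xu) - \psi_j(x)| \leq e^{jT - t}|u|$, so $|\psi_j - \cP\psi_j| \leq e^{jT - t}$. The quantity to be estimated is $\langle f_0, \psi_0\rangle$. Since $\langle f_{j + 1}, \psi_{j + 1}\rangle = \langle f_j, \cP\psi_j\rangle$,
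\begin{align*}
|\langle f_0, \psi_0\rangle| = \Bigl|\langle f_k, \psi_k\rangle + \sum_{j < k}\langle f_j, \psi_j - \cP\psi_j\rangle\Bigr| \lesssim \theta^k + \sum_{j < k}\theta^je^{jT - t} \lesssim e^{-3\eta t},
\end{align*}
where $\eta = \frac14\min(1, T^{-1}\log\theta^{-1})$.

Now suppose that $\|\phi\|_{C^{0,\alpha}}, \|\psi\|_{C^{0,\alpha}} \leq 1$, and let $\lambda = e^{\eta t}$. The function $\phi_\lambda(x) = \inf_y(\phi(y) + \lambda d(x, y))$ is $\lambda$-Lipschitz and bounded by $1$. Only points with $d(x, y) \leq 2/\lambda$ matter in the infimum, so $|\phi - \phi_\lambda| \leq 2\lambda^{-\alpha}$. Define $\psi_\lambda$ likewise. Applying the first case to $\phi_\lambda/\lambda$ and $\psi_\lambda/\lambda$, we find that the left side in Theorem \ref{thm:main} is $\lesssim \lambda^2e^{-3\eta t} + \lambda^{-\alpha} \leq 2e^{-\alpha\eta t}$, uniformly in $\alpha$.
\end{proof}

\section{Non-concentration, non-integrability, and a subelliptic inequality}
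\label{sec:lnic}

\subsection{Non-concentration and non-integrability}
We first show that the holonomies of thin rectangles have a definite component in every direction of $\LieL$.

\begin{lemma}[Non-concentration]
\label{lem:ncp}
For all $x \in \Omega$, $r > 0$ and $W \in \LieN_1^+$, we have
\begin{align*}
r^{-\delta}\int_{B_r^+} \langle U_1, W\rangle^2 \, d\mu_x^+(u) \gtrsim r^2\|W\|^2.
\end{align*}
The same holds with $N^-$ in place of $N^+$.
\end{lemma}

\begin{proof}
Let $x = \Gamma g$ and $\|W\| = 1$. The function $u\ell v \mapsto \langle U_1, W\rangle$ is regular and not identically zero on the big cell. By Zariski density, it is nonzero at some point $u\ell v = g^{-1}\gamma g$ with $\gamma \in \Gamma$. Then $(gu)^+ = \gamma g^+ \in \Lambda$, so $u \in \supp\mu_x^+$. Hence the integral is positive for large $r$. By Lemma \ref{lem:leaf}(1) and the compactness of the set of pairs $(x, W)$, there is a single radius for which the integral has a uniform positive lower bound. Lemma \ref{lem:leaf}(2), with $\ell \in A$, rescales this radius to any other. The proof for $N^-$ is symmetric.
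\end{proof}

Fix $r_0 = \frac1{16}$. Let $\nu_{x,s}$ be the restriction of $(r_0s)^{-\delta}\mu_x^+ \otimes \mu_x^-$ to $B_{r_0}^+ \times B_s^-$. Its total mass is $\asymp 1$, and $d\q_{r_0,s} = d\nu_{x,s} \, d\m(x)$. Recall that $\Xi = \exp Y$.

\begin{proposition}[Non-integrability]
\label{pro:lnic}
There are $s_0 \in (0, \epsilon_0)$ and $c > 0$ such that for all $x \in \Omega$, $s \in (0, s_0]$ and $Z \in \LieL$,
\begin{align*}
\nu_{x,s}\bigl\{(u, v) : |\langle Y, Z\rangle| \geq cs\|Z\|\bigr\} \geq c.
\end{align*}
\end{proposition}

\begin{proof}
Let $\|Z\| = 1$, and define $J_Z: \LieN_1^- \to \LieN_1^+$ by $\langle [U_1, V_1], Z\rangle = \langle U_1, J_ZV_1\rangle$. By Lemma \ref{lem:span} the linear map $Z \mapsto J_Z$ is injective, so there is a unit vector $W \in \LieN_1^+$ with $\|J_Z^*W\| \gtrsim 1$. Note that $\|J_ZV_1\| \geq |\langle V_1, J_Z^*W\rangle|$. Lemma \ref{lem:ncp}, used in $u$ and then in $v$, gives
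\begin{align*}
\int \langle [U_1, V_1], Z\rangle^2 \, d\nu_{x,s} \gtrsim s^{-\delta}\int_{B_s^-} \|J_ZV_1\|^2 \, d\mu_x^-(v) \gtrsim s^2.
\end{align*}
By Lemma \ref{lem:holonomy}(2), it follows that $\int \langle Y, Z\rangle^2 \, d\nu_{x,s} \gtrsim s^2$ for small $s$. If the conclusion failed for a given $c$, then this integral would be $\lesssim (c^2 + c)s^2$, because $\|Y\| \lesssim s$. That is impossible for small $c$.
\end{proof}

\subsection{The subelliptic inequality}
The next inequality is the center of the argument. What matters is that its last term does not carry the large factor $r/s$.

\begin{proposition}
\label{pro:sub}
For all $f \in C(\Omega)$, $r \in (0, 1]$ and $s \in (0, s_0]$, we have
\begin{align*}
\omega_r^0(f) \lesssim \frac rs\bigl(\omega_1^+(f) + s^{1/2}[f]_-\bigr) + s^{1/2}[f]_0.
\end{align*}
\end{proposition}

\begin{proof}
For $x \in \Omega$, $\ell \in L$ and $j \in \{1, 2\}$, put
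\begin{align*}
\rho_j(x, \ell)^2 = \int_{B_j^0} |f(x\ell h) - f(xh)|^2 \, dh, \qquad E(x)^2 = \int \rho_2(x, \Xi)^2 \, d\nu_{x,s}.
\end{align*}
If $|\ell| \leq 1$ then $\ell B_1^0 \subset B_2^0$, so the triangle inequality gives
\begin{align}
\label{eq:triangle}
|\rho_1(x, k\ell) - \rho_1(x, \ell)| \leq \rho_2(x, k) \qquad \text{for all } k \in L \text{ and } \ell \in B_1^0.
\end{align}
Apply \eqref{eq:loop} to $R_hf$ and integrate over $h \in B_2^0$. Using \eqref{eq:flow} and $2r_0e^2 < 1$, we get
\begin{align}
\label{eq:E}
\|E\|_2 \lesssim \omega_1^+(f) + s^{1/2}[f]_-.
\end{align}

Fix $x$. We move a given $\ell \in B_r^0$ towards $e$ by holonomies. Let $C_1$ be a constant with $\|Y\| \leq C_1s$ on $B_{r_0}^+ \times B_s^-$, and let $C_2 = C_1^2/c$. Suppose that $|\ell| > C_2s$, and write $\ell = \exp Z$ with $\|Z\| = |\ell|$. By Proposition \ref{pro:lnic} and the definition of $E$, some pair $(u, v)$ satisfies both
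\begin{align*}
|\langle Y, Z\rangle| \geq cs|\ell| \qquad \text{and} \qquad \rho_2(x, \Xi) \leq c^{-1/2}E(x).
\end{align*}
By \eqref{eq:exp}, for the appropriate sign the element $\ell' = \Xi^{\mp1}\ell$ satisfies
\begin{align*}
|\ell'|^2 \leq \|Z \mp Y\|^2 \leq |\ell|^2 - 2cs|\ell| + C_1^2s^2 \leq |\ell|^2 - cs|\ell|.
\end{align*}
Thus $|\ell'| \leq |\ell| - cs/2$. Since $\ell = \Xi\ell'$ or $\ell' = \Xi\ell$, \eqref{eq:triangle} gives $\rho_1(x, \ell) \leq \rho_1(x, \ell') + c^{-1/2}E(x)$.

Starting from any $\ell \in B_r^0$, at most $2r/(cs)$ such steps lead to an element $\ell''$ with $|\ell''| \leq \min(1, C_2s)$. We bound $\rho_1(x, \ell'')$ by applying \eqref{eq:pointwise} to the points $xh$ and $x\ell''h = xh \cdot h^{-1}\ell''h$. Altogether,
\begin{align*}
\rho_1(x, \ell)^2 \lesssim \frac{r^2}{s^2}E(x)^2 + \int_{B_2^0} D_{2C_2s}f(xh)^2 \, dh \qquad \text{for all } x \in \Omega \text{ and } \ell \in B_r^0.
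\end{align*}
Integrate over $x$ and average over $\ell \in B_r^0$. We have $\int \rho_1(x, \ell)^2 \, d\m = \int_{B_1^0}\|R_{h^{-1}\ell h}f - f\|_2^2 \, dh$, and conjugation preserves $B_r^0$ and its Haar measure. So the left side becomes $\vol(B_1^0)\,\omega_r^0(f)^2$. The last term becomes $\vol(B_2^0)\,\omega_{2C_2s}^0(f)^2 \lesssim s[f]_0^2$, and \eqref{eq:E} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}
\label{sec:proof}

\subsection{Two auxiliary estimates}
The first is a Poincar\'e inequality. The second says that $\cP$ does little harm to regularity along $L$ and $N^-$.

\begin{lemma}
\label{lem:poincare}
For all $f \in C(\Omega)$, we have $\|f - \m(f)\|_2 \lesssim \omega_1^+(f) + \omega_1^-(f) + \omega_1^0(f)$.
\end{lemma}

\begin{proof}
The set $B_1^+B_1^-B_1^0$ contains a ball about $e$ in $G$, say of radius $r_1$. Let $S$ be the integral of $|f(y) - f(x)|^2$ against $\m \otimes \m$ over the pairs with $d(x, y) < r_1$. By Lemma \ref{lem:leaf}(5),
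\begin{align*}
S \leq \int_\Omega\int_{B_1^+}\int_{B_1^-}\int_{B_1^0} |f(xuv\ell) - f(x)|^2 \, d\ell \, d\mu_{xu}^-(v) \, d\mu_x^+(u) \, d\m(x).
\end{align*}
By Lemma \ref{lem:leaf}(3),(4), the points $xu$ and $xuv$ here have distributions $\lesssim \m$. Splitting the increment at these points gives $S \lesssim \omega_1^+(f)^2 + \omega_1^-(f)^2 + \omega_1^0(f)^2$.

Fix a finite cover of $\Omega$ by nonempty relatively open sets of diameter less than $r_1/2$. They have positive measure. Hence the variance of $f$ on each of them is $\lesssim S$, and the means of $f$ on two sets which meet differ by $\lesssim S^{1/2}$. By Lemma \ref{lem:connected}, any two of the sets are joined by a chain in which consecutive sets meet. Therefore $\|f - \m(f)\|_2^2 \lesssim S$.
\end{proof}

\begin{lemma}
\label{lem:bounded}
For all $f \in C(\Omega)$ and $\ell \in B_1^0$, we have
\begin{align*}
\|R_\ell\cP f - \cP R_\ell f\|_2 \lesssim |\ell|\,\|f\|_2, \qquad [\cP f]_- \lesssim \|f\|_2 + [f]_0 + [f]_-.
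\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:leaf}(2),
\begin{align*}
(R_\ell\cP f - \cP R_\ell f)(x) = \int (f(xu\ell) - f(x\ell))\bigl(e^{\delta\tau(\ell)}\kappa(\ell^{-1}u\ell) - \kappa(u)\bigr) \, d\mu_x^+(u).
\end{align*}
The second factor is $O(|\ell|)$ and vanishes outside $B_6^+$. By Cauchy--Schwarz, the $L^2$ norm is $\lesssim |\ell|\,\omega_6^+(R_\ell f) \lesssim |\ell|\,\|f\|_2$.

For the second bound it suffices to estimate $s^{-1/2}\omega_s^-(F)$, where $F = \cP f - f$. If $s > \epsilon_0/16$, we use $\omega_s^-(F) \lesssim \|f\|_2$. So let $s \leq \epsilon_0/16$ and $|v| \leq s$, with $x, xv \in \Omega$. The maps $u \mapsto u'$ attached to $v$ and to $v^{-1}$ are inverse to each other, because $(vu')^+ = u^+$. By Lemma \ref{lem:holonomy}(1), the image of $B_4^+$ under the first of them therefore contains $B_2^+ \supset \supp\kappa$. Lemma \ref{lem:holonomy}(3) now gives
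\begin{align*}
F(xv) = \int_{B_4^+} (f(xvu') - f(xv))\,\kappa(u')e^{-\delta\tau(\Xi)} \, d\mu_x^+(u).
\end{align*}
The weight $\kappa(u')e^{-\delta\tau(\Xi)}$ is smooth in $(u, v)$ and equals $\kappa(u)$ at $v = e$, so it is $\kappa(u) + O(s)$. Consequently
\begin{align*}
|F(xv) - F(x)| \lesssim{}& |f(xv) - f(x)| \\
&+ \int_{B_4^+} \bigl(|f(xvu') - f(xu)| + s|f(xu) - f(x)|\bigr) \, d\mu_x^+(u).
\end{align*}
Square this, integrate over $v$ and $x$, and use \eqref{eq:opposite} with $r = 4$. The result is $\omega_s^-(F) \lesssim s^{1/2}([f]_- + [f]_0) + s\|f\|_2$.
\end{proof}

\subsection{The contraction}
By homogeneity, it is enough to prove Theorem \ref{thm:gap} for $\|f\|_* = 1$. So assume that
\begin{align*}
\m(f) = 0, \qquad \|f\|_2 \leq \sigma, \qquad [f]_0 \leq 1, \qquad [f]_- \leq \epsilon.
\end{align*}
We choose $\epsilon_1$ and $\sigma$ in Step 1, then $\epsilon_2$ in Step 2, and set $\epsilon = \min(\epsilon_1, \epsilon_2)$. The time $T$ is chosen last.

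\medskip
\noindent\emph{Step 1: the seminorm along $L$.} Let $\ell \in L$ with $0 < r = |\ell| \leq \frac12$, and put $F = r^{-1/2}(R_\ell f - f)$. By the assumptions and \eqref{eq:flow},
\begin{align*}
\|F\|_2 \leq 1, \qquad [F]_0 \leq 2r^{-1/2}, \qquad [F]_- \leq 3\epsilon_1r^{-1/2}.
\end{align*}
Let $b \in (0, s_0]$. Using \eqref{eq:pointwise} and then Proposition \ref{pro:sub} with $s = br$, we obtain
\begin{align*}
\|R_\ell F - F\|_2 \lesssim \omega_{2r}^0(F) \lesssim b^{-1}\bigl(\omega_1^+(F) + \epsilon_1\bigr) + b^{1/2}.
\end{align*}
The implied constants do not depend on $\ell$. Fix $b$, and then $\epsilon_1 \in (0, 1)$, so small that $\omega_1^+(F) \leq \epsilon_1$ implies $\|R_\ell F - F\|_2 \leq \frac32 - \sqrt2$. On the other hand, $|\ell^2| \leq 2r$ gives
\begin{align*}
\|R_\ell F + F\|_2 = r^{-1/2}\|R_{\ell^2}f - f\|_2 \leq \sqrt2.
\end{align*}
Hence either $\|F\|_2 \leq \frac34$ or $\omega_1^+(F) > \epsilon_1$. In both cases \eqref{eq:energy} yields
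\begin{align*}
\|\cP F\|_2 \leq \theta_0 := \max\bigl(\tfrac34, (1 - c_0\epsilon_1^2)^{1/2}\bigr) < 1.
\end{align*}
By Lemma \ref{lem:bounded}, it follows that
\begin{align*}
|\ell|^{-1/2}\|R_\ell\cP f - \cP f\|_2 \leq \theta_0 + O(\sigma).
\end{align*}
This also holds for $|\ell| > \frac12$, where the left side is at most $2\sqrt2\,\sigma$. Fixing $\sigma \in (0, 1)$ small enough, we get $[\cP f]_0 \leq \theta_1 := (1 + \theta_0)/2$.

\medskip
\noindent\emph{Step 2: the $L^2$ norm.} Lemma \ref{lem:poincare} and Proposition \ref{pro:sub} with $r = 1$ give
\begin{align*}
\|f\|_2 \lesssim s^{-1}\bigl(\omega_1^+(f) + \epsilon_2\bigr) + s^{1/2} \qquad \text{for all } s \in (0, s_0].
\end{align*}
Fix $s$, and then $\epsilon_2 \in (0, \sigma)$, so small that $\omega_1^+(f) \leq \epsilon_2$ implies $\|f\|_2 \leq \sigma/2$. Whether or not $\omega_1^+(f) \leq \epsilon_2$, \eqref{eq:energy} then yields $\|\cP f\|_2 \leq \theta_2\sigma$, where
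\begin{align*}
\theta_2 := \max\bigl(\tfrac12, (1 - c_0\epsilon_2^2/\sigma^2)^{1/2}\bigr) < 1.
\end{align*}

\medskip
\noindent\emph{Step 3: the stable seminorm.} Let $\theta = \max(\theta_1, \theta_2)$. By \eqref{eq:flow} and Lemma \ref{lem:bounded}, we have $[R_{a_T}\cP f]_- \lesssim e^{-T/2}$. Fix $T$ so large that $[R_{a_T}\cP f]_- \leq \theta\epsilon$. Since $R_{a_T}$ preserves $\|\cdot\|_2$ and $[\,\cdot\,]_0$, the three steps give $\|R_{a_T}\cP f\|_* \leq \theta$. This proves Theorem \ref{thm:gap}, and with it Theorem \ref{thm:main}. \qed

\end{document}
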